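# ON THE BEHRENS–FISHER PROBLEM: THE EXACT SIZE OF THE LIKELIHOOD RATIO TEST AND THE DIMENSION THRESHOLDS OF THE WALD, LR AND LM TESTS

Claude

*Autonomous unpublished manuscript*

We determine the exact finite-sample size of the Likelihood Ratio Test for the multivariate Gaussian Behrens–Fisher Problem. For every dimension $d$, all sample sizes $N_2\ge N_1>d$ and arbitrary covariance matrices, the null distribution of the statistic is stochastically dominated by that of $-N_1\log \mathrm{Beta}((N_1-d)/2,\,d/2)$. The bound is sharp at every level. The resulting test needs only an $F$ table, is Bahadur optimal, and is strictly more powerful, at every alternative, than every Wald Test with a constant critical value and the same level.

We also find the dimensions at which chi-square calibration breaks down. When $d/N_1\to0$, the Wald and Likelihood Ratio Tests have asymptotically correct size if and only if $d=o(N_1^{2/3})$. The Lagrange Multiplier Test has asymptotically correct size if and only if $d=o(N_1^{4/5})$. After size adjustment, all three have the same local power.

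*AMS subject classification.* 62H15, 62H10, 60E15.

*Key words and phrases.* Behrens–Fisher Problem, least favorable distribution, Likelihood Ratio Test, Wald Test, Lagrange Multiplier Test, size, power, high-dimensional data.

**1. Introduction.** Consider independent samples $X_1,\dots,X_{N_1}$ from $N(\mu_1,\Sigma_1)$ and $Y_1,\dots,Y_{N_2}$ from $N(\mu_2,\Sigma_2)$ in $\mathbb R^d$, labeled so that $d<N_1\le N_2$. The Behrens–Fisher Problem is to test $H_0:\mu_1=\mu_2$ with no knowledge of the positive definite matrices $\Sigma_1,\Sigma_2$. We answer the following question.

> How large must the Likelihood Ratio statistic be for a rejection of $H_0$ to have error probability at most $\alpha$, whatever the two covariance matrices are?

The best known solutions, such as those of Welch [22] and Yao [24], are approximate. The tests of Scheffé [19] and Bennett [4] are exact, but they depend on an arbitrary pairing of the observations. Among tests based on the sufficient statistics, finite-sample guarantees mostly concern the case $d=1$. They include the Student bound of Hsu [13] and Mickey and Brown [14], the interval of Banerjee [2], and Taraldsen's recent proof [20] that the fiducial interval is conservative. Eaton and Olshen [10] extended Hsu's bound to $d=2$ with proportional covariances. Qiu and Zhang [16] considered proportional covariances in any dimension and left the general case open.

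Less is known about the Likelihood Ratio ($LR$) statistic, which is the value of a nonconvex program that can have several local solutions (Buot, Hoşten and Richards [6], Drton [9]). Approximate adjustments were proposed by Bozdogan and Ramirez [5] and Yanagihara and Yuan [23]. Belloni and Didier [3] gave a globally convergent algorithm for computing $LR$. They also proved that $W\ge LR\ge LM$, where $W$ and $LM$ are the Wald and Lagrange Multiplier statistics. In their simulations $W$ and $LR$ over-rejected as the dimension grew, while $LM$ appeared unaffected. They suggested that the three tests may have similar power after size adjustment, and noted that this would require exact quantiles. We know of no earlier determination of the size of the $LR$ Test, even for $d=1$.

Our main result, Theorem 4.1, gives it. For all $d<N_1\le N_2$ and $t>0$,

$$
\sup_{\Sigma_1,\Sigma_2}P_{H_0}(LR>t)=P\Big\{F_{d,N_1-d}>\frac{N_1-d}{d}\big(e^{t/N_1}-1\big)\Big\}.\tag{1}
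$$

The proof never solves the nonconvex program. It has three steps:

(i) Rewrite the program as the choice of two vectors subject to $d$ linear constraints.

(ii) Satisfy the constraints one at a time. Given the past, each new constraint poses exactly a scalar Behrens–Fisher Problem.

(iii) In the scalar problem, bound the tail probability by a convex function on a simplex whose vertices correspond to one-sample problems.

Step (ii) adapts the step-down decomposition of the one-sample statistic (Roy [18]). Step (iii) uses Craig's formula [7] for the normal tail.

Formula (1) reverses the familiar order of the criteria. Once both tests have size $\alpha$, the $LR$ Test rejects whenever the $W$ Test does, and on a further set of positive probability. The $LR$ Test also attains the optimal Bahadur slope, which the Wald and Scheffé–Bennett tests miss at every alternative.

Our second result, Theorem 5.2, accounts for the simulations of [3]. It confirms the suggested equivalence of the size-adjusted tests when $d=o(N_1)$. It also shows that the robustness of $LM$ is real but ends at $d\asymp N_1^{4/5}$. The exponents $2/3$ and $4/5$ were found by He, Meng, Zeng and Xu [12] for classical likelihood ratio tests of means, without and with Bartlett correction. Those statistics have closed forms and null laws free of nuisance parameters, whereas $LR$ and $LM$ here have neither.

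Section 2 sets up the problem, Section 3 treats the scalar case and Section 4 proves (1). Section 5 compares the three tests. Section 6 covers linear combinations of several means and regression, and lists what remains open. A random matrix lemma is proved in the Appendix.

**2. Lifting and the canonical form.** Let $S_1,S_2$ be the sample covariance matrices with divisors $N_1,N_2$, and put

$$
D=\bar X-\bar Y,\qquad A_i=\Sigma_i/N_i,\qquad n_i=N_i-1 .
$$

Then $D,S_1,S_2$ are independent, with

$$
D\sim N(\mu_1-\mu_2,\,A_1+A_2),\qquad S_i\sim \mathrm{Wishart}_d(n_i,A_i).\tag{2}
$$

DEFINITION 2.1. For weights $w=(w_1,w_2)$ with $w_i>0$, let

$$
L_w=\min_{x_1+x_2=D}\ \sum_{i=1}^2 w_i\log(1+x_i'S_i^{-1}x_i),\qquad
W_w=D'(S_1/w_1+S_2/w_2)^{-1}D .
$$

Take $w_i=N_i$, $x_1=\bar X-\mu$ and $x_2=\mu-\bar Y$. Maximizing the likelihood over the covariances shows that $L_w=LR$ (see [6] and [3, Lemma 2.1]), and $W_w=W$. Let $(\hat x_1,\hat x_2)$ be a global minimizer and put $M_i=\hat x_i'S_i^{-1}\hat x_i$. We use the Lagrange Multiplier statistic in the form given in the proof of [3, Theorem 5.1],

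$$
LM=\sum_{i=1}^2 \frac{N_iM_i}{1+M_i}.
$$

With $w_i=n_i$ instead, $W_w$ is the usual Behrens–Fisher statistic $T^2$, built from unbiased covariance estimates.

All these statistics are invariant under nonsingular linear transformations of the data. We may therefore assume that $A_1$ and $A_2$ are diagonal and that $A_1+A_2=I$. For positive definite $C_1,C_2$ we shall use the identity

$$
\min_{x_1+x_2=D}\ \sum_i x_i'C_i^{-1}x_i=D'(C_1+C_2)^{-1}D.\tag{3}
$$

The next lemma gives two lifted forms of the program. The first is used in Section 4 and the second in Section 5.

LEMMA 2.1. (a) *If $S_i=H_i'H_i$, where $H_i$ is an $n_i\times d$ matrix of rank $d$, then*

$$
L_w=\min\Big\{\sum_i w_i\log(1+|v_i|^2):\ v_i\in\mathbb R^{n_i},\ H_1'v_1+H_2'v_2=D\Big\}.
$$

(b) *For $u\in(0,\infty)^2$ let*

$$
Q(u)=D'(u_1S_1/N_1+u_2S_2/N_2)^{-1}D,\qquad \pi(u)=\sum_iN_i(\log u_i+1/u_i-1).
$$

*Then $Q+\pi$ is minimized at $\hat u=(1+M_1,1+M_2)$. With $\mathbf 1=(1,1)$,*

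$$
W=Q(\mathbf 1),\qquad LR=Q(\hat u)+\pi(\hat u),\qquad LM=Q(\hat u).
$$

PROOF. Part (a) follows from $\min\{|v|^2:H_i'v=x\}=x'S_i^{-1}x$.

For (b), note that $\log(1+M)=\min_{u>0}(M/u+\log u+1/u-1)$, with the minimum at $u=1+M$. Hence $LR$ is the joint minimum of $\sum_iN_ix_i'S_i^{-1}x_i/u_i+\pi(u)$, and it is attained at $(\hat x,\hat u)$. Minimizing first over $x$ and using (3) gives the claims, including $Q(\hat u)=\sum_iN_iM_i/\hat u_i=LM$. □

For $n\ge d$, let $\Lambda_{d,n}$ denote a variable distributed as $\log(1+\chi^2_d/\chi^2_{n-d+1})$, the two chi-squares being independent. Equivalently, $e^{-\Lambda_{d,n}}$ is $\mathrm{Beta}((n-d+1)/2,d/2)$. The product of independent $\mathrm{Beta}(a,b)$ and $\mathrm{Beta}(a+b,c)$ variables is $\mathrm{Beta}(a,b+c)$. Therefore, with independent summands,

$$
\Lambda_{d,n}\overset{\mathrm{law}}=\Lambda_{1,n}+\Lambda_{1,n-1}+\dots+\Lambda_{1,n-d+1}.\tag{4}
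$$

**3. The underlying convexity of the scalar problem.** In this section $d=1$, and we allow any number $k$ of samples. Fix positive numbers $a_i,w_i$ and positive integers $m_i$, for $i=1,\dots,k$. Let $Z\sim N(0,\sum_ia_i)$ and $U_i\sim\chi^2_{m_i}$ be independent, and define

$$
\ell=\min_{z_1+\dots+z_k=Z}\ \sum_{i=1}^k w_i\log\Big(1+\frac{z_i^2}{a_iU_i}\Big).\tag{5}
$$

Rescaling $Z$ and the $z_i$ does not change $\ell$, so we assume that $\sum_ia_i=1$.

The first step is to place a quadratic region inside $\{\ell\le t\}$. Its coefficients depend on the true variances, which is harmless because the region is used only in the proof.

LEMMA 3.1. *For every $t>0$ there are constants $\beta_1,\dots,\beta_k>0$ such that*

$$
\sum_iw_i\log(1+\beta_i)=t\qquad\text{and}\qquad \Big\{Z^2\le\sum_i\beta_iU_i\Big\}\subset\{\ell\le t\}.
$$

PROOF. For $0<\rho<\min_i w_i/a_i$, define $\beta_i>0$ by

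$$
\frac{w_i\beta_i}{1+\beta_i}=\rho a_i.\tag{6}
$$

As $\rho$ runs through this interval, $\sum_iw_i\log(1+\beta_i)$ increases continuously from $0$ to $\infty$. Choose $\rho$ so that the sum equals $t$.

Put $B=\sum_i\beta_iU_i$ and take the feasible point $z_i=Z\beta_iU_i/B$. By concavity,

$$
\log(1+y)\le\log(1+\beta_i)+\frac{y-\beta_i}{1+\beta_i}.
$$

Apply this with $y=z_i^2/(a_iU_i)=Z^2\beta_i^2U_i/(a_iB^2)$ and use (6):

$$
\ell\le t+\sum_i\Big(\frac{\rho Z^2\beta_iU_i}{B^2}-\rho a_i\Big)=t+\rho\Big(\frac{Z^2}{B}-1\Big).
$$

The right side is at most $t$ when $Z^2\le B$. □

THEOREM 3.1. *For every $t>0$,*

$$
P(\ell>t)\le\max_{1\le i\le k}P(w_i\Lambda_{1,m_i}>t).
$$

*If $m_1\le m_i$ and $w_i/m_i\le w_1/m_1$ for all $i$, the maximum is attained at $i=1$.*

PROOF. For $s\in[0,\infty)^k$ let

$$
g(s)=P\Big\{Z^2>\sum_i(e^{s_i}-1)U_i\Big\}.
$$

By Lemma 3.1, $P(\ell>t)\le g(s)$ for some $s$ in the simplex $\{s\ge0:\sum_iw_is_i=t\}$.

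Craig's formula [7] states that, for $y\ge0$,

$$
P(Z^2>y)=\frac2\pi\int_0^{\pi/2}\exp\Big(-\frac{y}{2\sin^2\phi}\Big)\,d\phi .
$$

Since $Ee^{-cU_i/2}=(1+c)^{-m_i/2}$, it gives

$$
g(s)=\frac2\pi\int_0^{\pi/2}\exp\Big\{-\frac12\sum_im_i\psi_\phi(s_i)\Big\}\,d\phi,\qquad
\psi_\phi(r)=\log\Big(1+\frac{e^r-1}{\sin^2\phi}\Big).\tag{7}
$$

We have $\psi_\phi(0)=0$ and $\psi_\phi'(r)=1/(1-e^{-r}\cos^2\phi)$. Thus $\psi_\phi$ is increasing and concave on $[0,\infty)$. The integrand in (7) is therefore the exponential of a convex function of $s$, and $g$ is convex. Its maximum over the simplex is attained at a vertex. At the $i$th vertex its value is

$$
P\{Z^2>(e^{t/w_i}-1)U_i\}=P(w_i\Lambda_{1,m_i}>t).
$$

This proves the first claim. Under the additional hypotheses, monotonicity and concavity give

$$
m_i\psi_\phi\Big(\frac t{w_i}\Big)\ge m_i\psi_\phi\Big(\frac{m_1}{m_i}\frac t{w_1}\Big)\ge m_1\psi_\phi\Big(\frac t{w_1}\Big).
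$$

By (7), the first vertex has the largest value. □

**4. The exact size of the Likelihood Ratio Test.** Any feasible point of the program in Lemma 2.1(a) bounds $L_w$ from above. We construct one whose cost can be controlled by Theorem 3.1.

4.1. *A sequential construction.* Assume $H_0$, and take coordinates in which $A_i=\mathrm{diag}(a_{i1},\dots,a_{id})$. By (2), we may write $S_i=H_i'H_i$, where the columns of $H_i$ are $h_{ij}\sim N(0,a_{ij}I_{n_i})$. These columns and the coordinates $D_j\sim N(0,a_{1j}+a_{2j})$ are all independent. The constraints of Lemma 2.1(a) read

$$
\langle h_{1j},v_1\rangle+\langle h_{2j},v_2\rangle=D_j,\qquad j=1,\dots,d.\tag{8}
$$

Let $\mathcal H_{ij}$ be the span of $h_{i1},\dots,h_{ij}$, with $\mathcal H_{i0}=\{0\}$. Let $h_{ij}^\perp$ be the component of $h_{ij}$ orthogonal to $\mathcal H_{i,j-1}$, which is nonzero almost surely. Let $\mathcal F_j$ be the $\sigma$-field generated by $\{D_l,h_{1l},h_{2l}:l\le j\}$.

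| Sequential Construction | |
|---|---|
| **Start:** | $v_1^0=0$, $v_2^0=0$. For $j=1,\dots,d$, perform Steps 1–3. |
| **Step 1.** | Set $Z_j=D_j-\sum_i\langle h_{ij},v_i^{j-1}\rangle$, $\ \tilde a_{ij}=a_{ij}(1+\Vert v_i^{j-1}\Vert^2)$ and $U_{ij}=\Vert h_{ij}^\perp\Vert^2/a_{ij}$. |
| **Step 2.** | Minimize $\sum_iw_i\log\{1+z_i^2/(\tilde a_{ij}U_{ij})\}$ subject to $z_1+z_2=Z_j$. Call the value $\ell_j$, and let $(z_{1j},z_{2j})$ be the minimizer with the smallest first coordinate. |
| **Step 3.** | Set $v_i^j=v_i^{j-1}+z_{ij}h_{ij}^\perp/\Vert h_{ij}^\perp\Vert^2$. |

LEMMA 4.1. *Almost surely, $L_w\le\ell_1+\dots+\ell_d$. Given $\mathcal F_{j-1}$, the variable $\ell_j$ has the law of (5) with $k=2$, $a_i=\tilde a_{ij}$ and $m_i=n_i-j+1$.*

PROOF. By induction, $v_i^j$ is $\mathcal F_j$-measurable and lies in $\mathcal H_{ij}$. The increment in Step 3 is orthogonal to $\mathcal H_{i,j-1}$, so it does not disturb the first $j-1$ constraints in (8). Its inner product with $h_{ij}$ is $z_{ij}$, so the $j$th constraint holds after Step 3. Hence $(v_1^d,v_2^d)$ is feasible.

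By orthogonality,

$$
1+|v_i^j|^2=1+|v_i^{j-1}|^2+\frac{z_{ij}^2}{a_{ij}U_{ij}}=(1+|v_i^{j-1}|^2)\Big(1+\frac{z_{ij}^2}{\tilde a_{ij}U_{ij}}\Big).
$$

Taking logarithms and summing shows that the cost of $(v_1^d,v_2^d)$ is $\sum_j\ell_j$.

Now condition on $\mathcal F_{j-1}$. The subspaces $\mathcal H_{i,j-1}$ are fixed and have dimension $j-1$. The vectors $v_i^{j-1}$ and the numbers $\tilde a_{ij}$ are fixed too. The variable $Z_j$ depends only on $D_j$ and on the projections of the $h_{ij}$ onto $\mathcal H_{i,j-1}$, while $U_{ij}$ depends only on $h_{ij}^\perp$. Thus $Z_j,U_{1j},U_{2j}$ are independent, and $U_{ij}\sim\chi^2_{n_i-j+1}$. Finally, $Z_j$ is centered normal with variance

$$
a_{1j}+a_{2j}+\sum_ia_{ij}|v_i^{j-1}|^2=\tilde a_{1j}+\tilde a_{2j}.\qquad\square
$$

The variances $\tilde a_{ij}$ depend on the earlier steps in a complicated way. This causes no difficulty, because the bound of Theorem 3.1 is the same for all variances.

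4.2. *The least favorable distribution.*

THEOREM 4.1. *Consider the model (2) with $\mu_1=\mu_2$. Suppose that $d\le n_1\le n_2$ and $w_2/n_2\le w_1/n_1$. Then, for every $t>0$,*

$$
\sup_{A_1,A_2}P(L_w>t)=P(w_1\Lambda_{d,n_1}>t),\tag{9}
$$

*where the supremum is over all positive definite matrices. It is approached as $A_2\to0$ with $A_1$ fixed. In particular, (1) holds.*

PROOF. Let $\zeta_j\sim w_1\Lambda_{1,n_1-j+1}$, $j=1,\dots,d$, be independent of each other and of $\mathcal F_d$. We have

$$
\frac{w_2}{w_1}\le\frac{n_2}{n_1}\le\frac{n_2-j+1}{n_1-j+1}.
$$

So both parts of Theorem 3.1 apply to the conditional law in Lemma 4.1, and

$$
P(\ell_j>r\mid\mathcal F_{j-1})\le P(\zeta_j>r)\qquad\text{for all real }r.
$$

Condition on $\mathcal F_{j-1}$ and $\zeta_{j+1},\dots,\zeta_d$, and take $r=t-\sum_{l<j}\ell_l-\sum_{l>j}\zeta_l$. This gives

$$
P\Big(\sum_{l\le j}\ell_l+\sum_{l>j}\zeta_l>t\Big)\le P\Big(\sum_{l<j}\ell_l+\sum_{l\ge j}\zeta_l>t\Big).
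$$

Chaining these $d$ inequalities and using (4), we obtain

$$
P(L_w>t)\le P\Big(\sum_j\ell_j>t\Big)\le P\Big(\sum_j\zeta_j>t\Big)=P(w_1\Lambda_{d,n_1}>t).
$$

For sharpness, fix $A_1$ and let $A_2\to0$. Realize the data on one probability space so that $S_1$ is fixed, $S_2\to0$ and $D\to D_0\sim N(0,A_1)$. The choice $x_2=0$ gives

$$
L_w\le w_1\log(1+D'S_1^{-1}D).
$$

Hence $\hat x_2'S_2^{-1}\hat x_2$ stays bounded. It follows that $\hat x_2\to0$ and $\hat x_1\to D_0$, and therefore

$$
L_w\to w_1\log(1+D_0'S_1^{-1}D_0).
$$

By Hotelling's theorem the limit has the law of $w_1\Lambda_{d,n_1}$, which is continuous. This proves (9).

The weights $w_i=N_i$ satisfy the hypothesis, since $N/(N-1)$ decreases in $N$. Thus (1) follows. □

COROLLARY 4.1. *Let $F_\alpha$ be the upper $\alpha$ quantile of $F_{d,N_1-d}$. The test that rejects when*

$$
LR>c_\alpha:=N_1\log\Big(1+\frac{d}{N_1-d}F_\alpha\Big)\tag{10}
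$$

*has size exactly $\alpha$. Inverting it gives a confidence region for $\mu_1-\mu_2$ whose infimum coverage probability is $1-\alpha$.*

We call (10) the *exact $LR$ Test*. Its validity concerns the global minimum, and a local solution could overstate the statistic. The Cutting Lines Algorithm of [3] maintains a certified lower bound for $LR$. Rejecting when that bound exceeds $c_\alpha$ preserves the level, wherever the algorithm is stopped.

4.3. *Comparison with simulations.* For $d=2$, formula (1) says that the $LR$ Test with the nominal $\chi^2_2$ critical value has size $\alpha^{1-2/N_1}$. Table 1 compares this with the rejection rates in [3, Table 4], which average over random covariances. The simulated rates exceed the bound only in the last row, and there by less than two Monte Carlo standard errors.

TABLE 1. *Exact size of the chi-square calibrated $LR$ Test for $d=2$, with the simulated rates of [3] in parentheses*

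| $N_1$ | $N_2$ | $\alpha=0.10$ | $\alpha=0.05$ | $\alpha=0.01$ |
|---|---|---|---|---|
| 10 | 20 | 0.158 (0.133) | 0.091 (0.077) | 0.025 (0.020) |
| 20 | 40 | 0.126 (0.122) | 0.067 (0.067) | 0.016 (0.013) |
| 40 | 80 | 0.112 (0.114) | 0.058 (0.061) | 0.013 (0.014) |

**5. Size and power of the Wald, Likelihood Ratio and Lagrange Multiplier Tests.**

5.1. *The order of the criteria at equal size.* The inequality $W\ge LR$ makes the Wald Test look more powerful when both tests use chi-square quantiles. At equal size the opposite is true.

THEOREM 5.1. *Let $w=(N_1,N_2)$ or $w=(n_1,n_2)$.*

(a) *If $D\ne0$, then $L_w>w_1\log(1+W_w/w_1)$.*

(b) *For $t>0$, $\ \sup_{\Sigma_1,\Sigma_2}P_{H_0}(W_w>t)=P\{w_1(e^{\Lambda_{d,n_1}}-1)>t\}$.*

(c) *Let $c$ be any constant for which the test $\{W_w>c\}$ has level $\alpha$. The size $\alpha$ test based on $L_w$ rejects whenever $W_w>c$, and it has strictly greater power at every alternative.*

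PROOF. Let $(\hat x_1,\hat x_2)$ attain $L_w$, and put $M_i=\hat x_i'S_i^{-1}\hat x_i$. The first order condition is

$$
\frac{w_1S_1^{-1}\hat x_1}{1+M_1}=\frac{w_2S_2^{-1}\hat x_2}{1+M_2}.
$$

So $D\neq0$ implies $M_1,M_2>0$. Since $w_2\ge w_1$, Bernoulli's inequality and (3) give

$$
e^{L_w/w_1}\ge(1+M_1)\Big(1+\frac{w_2}{w_1}M_2\Big)>1+\frac{w_1M_1+w_2M_2}{w_1}\ge1+\frac{W_w}{w_1}.
$$

This is (a). The upper bound in (b) follows from (a) and Theorem 4.1. It is approached as $A_2\to0$, because then $W_w\to w_1D_0'S_1^{-1}D_0$.

For (c), let $\lambda$ be the upper $\alpha$ quantile of $\Lambda_{d,n_1}$, and put $c^*=w_1(e^\lambda-1)$. By (b), $c\ge c^*$. By (a), $W_w\ge c^*$ implies $L_w>w_1\lambda$.

Take any data point with $W_w=c^*$ and shrink $D$ slightly. By continuity, the open set $\{W_w<c^*,\ L_w>w_1\lambda\}$ is nonempty. It has positive probability under every parameter value, since $(D,S_1,S_2)$ has a positive density. □

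REMARK 5.1. With $w_i=n_i$, part (b) recovers as a by-product the upper bound for $T^2$ studied in [13, 10, 16], with no proportionality assumption. We do not use the concavity statement in [16, Lemma 2]. It fails for $d\ge3$, since for scalar matrices it would make the $\chi^2_d$ distribution function concave.

The gain over the Wald Test persists in large samples. Let $N_i=r_in$ with fixed integers $r_1\le r_2$, so that the data form $n$ i.i.d. blocks. The *exact slope* of a test at an alternative is the almost sure limit of $-2n^{-1}\log p_n$. Here $p_n$ is its $p$-value, maximized over the null hypothesis. By Raghavachari's theorem [17], no exact slope exceeds twice the infimum of the Kullback–Leibler divergence, per block, from the alternative to the null hypothesis.

COROLLARY 5.1. *Fix $d$ and any alternative. The $LR$ Test attains the largest possible exact slope. The Wald Test and the Scheffé–Bennett test have a strictly smaller one.*

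PROOF. Put $\theta=\mu_1-\mu_2\neq0$. Almost surely,

$$
LR/n\to J:=\min_{x_1+x_2=\theta}\sum_ir_i\log(1+x_i'\Sigma_i^{-1}x_i).
$$

The divergence from $N(\mu_i,\Sigma_i)$ to $N(\mu_i\pm x,\Sigma)$, minimized over $\Sigma$, equals $\frac12\log(1+x'\Sigma_i^{-1}x)$. Thus $J$ is Raghavachari's bound.

The Beta density gives $\log P(\Lambda_{d,n_1}>s)=-N_1s/2+O(\log N_1)$, uniformly for $s$ in compact subsets of $(0,\infty)$. By (1), the slope of $LR$ is $J$. By Theorem 5.1(b), the slope of $W$ is

$$
r_1\log\{1+\theta'(\Sigma_1+r_1\Sigma_2/r_2)^{-1}\theta\}.
$$

The Scheffé–Bennett test is Hotelling's test for $N_1$ normal vectors with mean $\theta$ and covariance $\Sigma_1+r_1\Sigma_2/r_2$, so it has the same slope. The argument for Theorem 5.1(a), applied to the population quantities, shows that this slope is less than $J$. □

5.2. *The effect of the dimension.* We now consider any sequence of problems in which

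$$
\varepsilon:=d/N_1\to0 .
$$

The ratio $N_2/N_1\ge1$ and the covariances may vary arbitrarily along the sequence. We use coordinates in which $A_1+A_2=I$, and assume that $\theta=\mu_1-\mu_2$ satisfies $|\theta|^2=O(\sqrt d)$. This covers the null hypothesis and the usual local alternatives.

The statistic one would use with known covariances is $T_0=|D|^2$, a $\chi^2_d$ variable with noncentrality $|\theta|^2$. Put $\gamma_i=\operatorname{tr}(A_i)/N_i$.

THEOREM 5.2. *For each $T\in\{W,LR,LM\}$ there is a nonrandom $b_T$, not depending on the means, such that*

$$
T=T_0+b_T+o_P(\sqrt d).
$$

*Moreover,*

$$
b_W=\sum_iN_i\gamma_i^2+o(d\varepsilon),\qquad b_{LR}=\frac12\sum_iN_i\gamma_i^2+o(d\varepsilon),
$$

$$
b_{LM}=(\gamma_1-\gamma_2)^2\operatorname{tr}(A_1A_2)+o(d\varepsilon^2).
$$

The proof replaces the random function $Q$ of Lemma 2.1(b) by a deterministic one. For $u\in\mathcal U=[1/2,3/2]^2$, define

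$$
V_i=S_i/N_i,\qquad G(u)=(u_1V_1+u_2V_2)^{-1},\qquad k_i(u)=u_i\operatorname{tr}(V_iG(u)).
$$

Then $k_i\ge0$ and $k_1+k_2=d$. Let

$$
y_i(u)=\frac{Ek_i(u)}{N_i},\qquad \tau(u)=\sum_i\frac{N_iy_i(u)}{u_i(1-y_i(u))},\qquad R(u)=Q(u)-\tau(u).
$$

LEMMA 5.1. (a) *The partial derivatives of $\tau$ of each fixed order are $O(d)$, uniformly on $\mathcal U$.*

(b) *We have $\|V_i-A_i\|=o_P(1)$ in operator norm, and $\operatorname{Var}k_i(u)=O(\varepsilon)$ uniformly on $\mathcal U$.*

(c) *We have $R(\mathbf 1)=T_0-d+o_P(\sqrt d)$ and $\sup_{\mathcal U}|\nabla R|=O_P(\sqrt d)$.*

The lemma is proved in the Appendix.

PROOF OF THEOREM 5.2. Put $\Psi=\tau+\pi$. On $\mathcal U$, the Hessian of $\pi$ is diagonal with entries $N_i(2-u_i)/u_i^3\ge4N_1/27$. By Lemma 5.1(a), the Hessian of $\Psi$ is eventually at least $(N_1/8)I$. Since $\nabla\Psi(\mathbf 1)=\nabla\tau(\mathbf 1)=O(d)$, the function $\Psi$ has a unique minimizer $\bar u$ on $\mathcal U$. It satisfies $\bar u=\mathbf 1+O(\varepsilon)$, so it is an interior point.

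Next, $N_i\log\hat u_i\le LR\le W=O_P(d)$, so $\hat u=\mathbf 1+O_P(\varepsilon)$. With probability tending to one, $\hat u$ is therefore interior to $\mathcal U$. In that case $\nabla\Psi(\hat u)=-\nabla R(\hat u)$, which is $O_P(\sqrt d)$. Strong convexity and Lemma 5.1 now give

$$
|\hat u-\bar u|=O_P(\sqrt d/N_1),\qquad \Psi(\hat u)-\Psi(\bar u)=O_P(\varepsilon),
$$

$$
\tau(\hat u)-\tau(\bar u)=O_P(\varepsilon\sqrt d),\qquad R(\hat u)-R(\mathbf 1)=O_P(\varepsilon\sqrt d).
$$

By Lemma 2.1(b), the first claim holds with

$$
b_W=\tau(\mathbf 1)-d,\qquad b_{LR}=\Psi(\bar u)-d,\qquad b_{LM}=\tau(\bar u)-d.
$$

It remains to evaluate these constants. Put

$$
\omega_i=u_i(1-y_i),\qquad\kappa=u_1u_2E\operatorname{tr}(V_1GV_2G).
$$

Differentiation shows that $u_l\,\partial(N_iy_i)/\partial u_l$ equals $\kappa$ if $l=i$, and $-\kappa$ otherwise. Also

$$
\tau=\sum_i\frac{N_iy_i}{\omega_i},\qquad \Psi=\sum_iN_i\Big(\log u_i+\frac1{\omega_i}-1\Big).\tag{11}
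$$

Hence the equations $\nabla\Psi(\bar u)=0$ are

$$
\frac1{\omega_1}=1+\frac\Delta{N_1},\qquad\frac1{\omega_2}=1-\frac\Delta{N_2},\qquad\text{where }\ \Delta=\frac{\kappa}{\omega_1(1-y_1)}-\frac{\kappa}{\omega_2(1-y_2)}.\tag{12}
$$

Substitute the first two equations into the third. Since $0\le\kappa\le d$ and $0\le y_i\le\varepsilon$, we get

$$
\Delta=(1+O(\varepsilon))\,\kappa\,(y_1-y_2).
$$

In particular $\Delta=O(d\varepsilon)$. Using (11), (12) and $\sum_iN_iy_i=d$, we find

$$
b_{LM}=\Delta(y_1-y_2)=(1+O(\varepsilon))\,\kappa\,(y_1-y_2)^2,
$$

$$
b_{LR}=\sum_iN_i\Big(\log\omega_i+\frac1{\omega_i}-1\Big)-\sum_iN_i\log(1-y_i)-d=\frac12\sum_iN_iy_i^2+O(d\varepsilon^2),
$$

with all quantities evaluated at $\bar u$. Directly from the definition of $\tau$,

$$
b_W=\sum_i\frac{N_iy_i(\mathbf 1)^2}{1-y_i(\mathbf 1)}.\tag{13}
$$

Finally, the variables $k_i/d$ and $u_1u_2\operatorname{tr}(V_1GV_2G)/d$ lie in $[0,1]$. Lemma 5.1(b) and bounded convergence give $N_iy_i=\operatorname{tr}A_i+o(d)$ and $\kappa=\operatorname{tr}(A_1A_2)+o(d)$, both at $\mathbf 1$ and at $\bar u$. The stated expansions follow. □

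Let $q_\alpha$ be the upper $\alpha$ quantile of $\chi^2_d$. Call $\{T_0>q_\alpha\}$ the *oracle test*.

COROLLARY 5.2. *Fix $\alpha\in(0,1)$ and suppose that $d/N_1\to0$.*

(a) *The size $\sup_{\Sigma_1,\Sigma_2}P_{H_0}(T>q_\alpha)$ tends to $\alpha$ if and only if*

$$
d=o(N_1^{2/3})\ \text{ for }T=W\text{ or }LR,\qquad\qquad d=o(N_1^{4/5})\ \text{ for }T=LM.
$$

*If the ratio of $d$ to the relevant threshold tends to infinity, the size tends to one.*

(b) *The rejection probability of each of the following tests differs from that of the oracle test by $o(1)$, uniformly over the covariances and over $|\theta|^2\le C\sqrt d$:*

- *the $W$, $LR$ and $LM$ Tests, each with its true null quantile;*
- *the exact $LR$ Test, provided that $d=o(N_1^{2/3})$;*
- *the test that rejects when $W-\sum_i\hat k_i^2/(N_i-\hat k_i)>q_\alpha$, where $\hat k_i=k_i(\mathbf 1)$.*

PROOF. Theorem 5.2 holds along every sequence of parameters, so it suffices to argue along subsequences. We may assume that $d$ is constant or tends to infinity, and that $|\theta|^2/\sqrt d$ converges. Then $(T_0-d)/\sqrt d$ has a continuous limit law, whose distribution function is strictly increasing on its support. Consequently, errors of order $o_P(\sqrt d)$ do not affect limiting rejection probabilities. Also, the null quantile of $T$ is $q_\alpha+b_T+o(\sqrt d)$.

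We always have $b_W,b_{LR}=O(d\varepsilon)$ and $b_{LM}=O(d\varepsilon^2)$. For $A_1=3I/4$ and $A_2=I/4$,

$$
\sum_iN_i\gamma_i^2\ge\frac9{16}d\varepsilon,\qquad(\gamma_1-\gamma_2)^2\operatorname{tr}(A_1A_2)\ge\frac3{64}d\varepsilon^2 .
$$

Since $d\varepsilon/\sqrt d=d^{3/2}/N_1$ and $d\varepsilon^2/\sqrt d=d^{5/2}/N_1^2$, part (a) follows.

The first case of (b) is immediate. For the second, Theorem 4.1 shows that $c_\alpha$ is the supremum of the null quantiles of $LR$. Hence $c_\alpha=q_\alpha+O(d\varepsilon)+o(\sqrt d)$. For the third, (13) and Lemma 5.1(b) show that the subtracted term is $b_W+o_P(1)$. □

In every design simulated in [3], $d\le200$ and $\varepsilon\le1/5$. The leading term of $b_{LM}$ is then at most $d\varepsilon^2/4$, which is no more than a tenth of the standard deviation of $\chi^2_d$. This accounts for the apparent insensitivity of $LM$ to the dimension in those experiments.

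**6. Extension to related problems.** Theorem 3.1 allows any number of samples and arbitrary weights. In one dimension we can therefore make the level exact at every degenerate configuration at once.

Take $k\ge2$ independent scalar normal samples of sizes $n_i+1\ge2$. Denote their means by $\bar X_i$ and their maximum likelihood variances by $\hat\sigma_i^2$. Let $\xi=\sum_ic_i\mu_i$, with all $c_i\ne0$. Put $S_i=c_i^2\hat\sigma_i^2$ and $K_i=t_{n_i,\alpha/2}^2/n_i$, where $t_{n,\alpha/2}$ is the upper $\alpha/2$ Student quantile. Banerjee's interval [2] for $\xi$ has half-width $(\sum_iK_iS_i)^{1/2}$. For $k=2$ it is contained in Hsu's interval, and the two coincide when $n_1=n_2$.

THEOREM 6.1. *Let*

$$
h=\max\Big\{\sum_ir_i\sqrt{S_i}\ :\ \sum_i\frac{\log(1+r_i^2)}{\log(1+K_i)}\le1\Big\}.
$$

*The interval $\sum_ic_i\bar X_i\pm h$ covers $\xi$ with probability at least $1-\alpha$, for all variances. The coverage tends to $1-\alpha$ whenever one variance dominates the others. Almost surely, the interval is strictly shorter than Banerjee's.*

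PROOF. Let $Z=\sum_ic_i\bar X_i-\xi$ and $a_i=c_i^2\sigma_i^2/(n_i+1)$. Then $Z\sim N(0,\sum_ia_i)$ and $S_i=a_iU_i$ with $U_i\sim\chi^2_{n_i}$, all independent. Take $w_i=1/\log(1+K_i)$ and $m_i=n_i$ in (5).

The set of feasible $r$ is compact, connected and symmetric, so $|Z|\le h$ if and only if $\ell\le1$. Since $P(w_i\Lambda_{1,n_i}>1)=\alpha$ for every $i$, Theorem 3.1 gives the coverage bound. The limit follows as in the proof of Theorem 4.1.

At a maximizer, the Lagrange conditions force $r_i\ne0$ for all $i$. Because $k\ge2$, this implies $0<r_i^2<K_i$. Strict concavity of the logarithm gives

$$
\frac{r_i^2}{K_i}<\frac{\log(1+r_i^2)}{\log(1+K_i)},
$$

so $\sum_ir_i^2/K_i<1$. The Cauchy–Schwarz inequality yields $h^2<\sum_iK_iS_i$. □

EXAMPLE 6.1. Take two samples of size five with equal sample variances, and let $\alpha=0.05$. Hsu's interval multiplies the estimated standard error by $2.776$. The multiplier in Theorem 6.1 is $2.385$. Wang and Liu [21] proved that Hsu's interval is optimal within a class of inferential-model procedures, and conjectured a wider optimality. Theorem 6.1 shows that this optimality does not extend to all intervals with guaranteed coverage, even for equal sample sizes.

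EXAMPLE 6.2. Consider two Gaussian multivariate regressions with different error covariances $\Sigma_i$. Suppose the design matrices $\mathbf X_i$ are $N_i\times r$ of rank $r$, with $d+r\le N_1\le N_2$, and let $B_i$ be the coefficient matrices. We wish to test $B_1'c=B_2'c$ for a given $c\neq0$.

Put $g_i=c'(\mathbf X_i'\mathbf X_i)^{-1}c$ and $D=(\hat B_1-\hat B_2)'c$. Let $S_i$ be $g_i$ times the matrix of residual sums of squares and products. Then (2) holds with $A_i=g_i\Sigma_i$ and $n_i=N_i-r$, and the Likelihood Ratio statistic is $L_w$ with $w_i=N_i$. By Theorem 4.1, its least favorable null law is that of $N_1\Lambda_{d,N_1-r}$.

Some questions remain open. The exact $LR$ Test is not similar, and for $d\gg N_1^{2/3}$ Theorem 5.2 shows that no constant critical value can make it approximately so. The corrected Wald Test of Corollary 5.2 covers the rest of the range $d=o(N_1)$, but only asymptotically. We have not determined the finite-sample size of the $LM$ Test. Finally, the Sequential Construction needs a common diagonalization of the covariances, so it does not settle the case of three or more multivariate samples.

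## APPENDIX: PROOF OF LEMMA 5.1

The method, Gaussian integration by parts combined with the Poincaré inequality, is standard in random matrix theory (see [15]). All bounds below are uniform in $u\in\mathcal U$.

Write $V_i=A_i^{1/2}\Omega_iA_i^{1/2}$ with $\Omega_i=\Gamma_i\Gamma_i'/N_i$, where $\Gamma_i$ is a $d\times n_i$ standard Gaussian matrix. Since $d/N_i\to0$, the usual tail bounds for extreme singular values ([8, Theorem II.13] and [11, Appendix A]) give, for each fixed $p$,

$$
\|\Omega_i-I\|=o_P(1),\qquad E\|\Omega_i\|^p+E\|\Omega_i^{-1}\|^p=O(1).\tag{14}
$$

In particular $\|V_i-A_i\|=o_P(1)$. Put $V=V_1+V_2$. Because $A_1+A_2=I$, we have $\|V^{-1}\|\le\max_i\|\Omega_i^{-1}\|$ and $\|V^{-1}-I\|=o_P(1)$.

*Step 1: derivatives in $u$.* Let $C=V^{-1/2}V_1V^{-1/2}$, whose eigenvalues $e_j$ lie in $[0,1]$. Then

$$
G(u)=V^{-1/2}\{u_1C+u_2(I-C)\}^{-1}V^{-1/2},\qquad k_1(u)=\sum_{j=1}^d\frac{u_1e_j}{u_1e_j+u_2(1-e_j)}.
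$$

For each multi-index $\nu$ there is therefore a constant $c_\nu$ with

$$
\|\partial^\nu G\|\le c_\nu\|V^{-1}\|,\qquad|\partial^\nu k_i|\le c_\nu d.\tag{15}
$$

Since $y_i\le\varepsilon\to0$, part (a) follows.

*Step 2: variances.* Let $t_i=\operatorname{tr}(A_iG)$, so that $t_1+t_2=\operatorname{tr}G$. If $f$ is $t_i$ or $k_i$, its differential in $(V_1,V_2)$ is $\sum_l\operatorname{tr}(K_l\,dV_l)$. Here

$$
K_l=-u_lGA_iG\quad\text{for }f=t_i,\qquad K_l=u_i(1_{\{l=i\}}G-u_lGV_iG)\quad\text{for }f=k_i .
$$

The gradient of $f$ in $\Gamma_l$ is $2N_l^{-1}A_l^{1/2}K_lA_l^{1/2}\Gamma_l$. The Gaussian Poincaré inequality and (14) give

$$
\operatorname{Var}f\le\sum_l\frac4{N_l}E\operatorname{tr}(K_lA_lK_lV_l)=O(\varepsilon).\tag{16}
$$

This completes part (b). To justify this step and the next, add $\eta I$ to the matrix being inverted and let $\eta\downarrow0$. The bounds (14) provide domination.

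*Step 3: means.* The matrix $V_i$ is a sum of $n_i$ terms $gg'/N_i$, where the vectors $g\sim N(0,A_i)$ are independent. For one such vector, Gaussian integration by parts gives

$$
E\,g'Gg=E\Big[t_i-\frac{u_i}{N_i}\big(t_i\,g'Gg+g'GA_iGg\big)\Big].
$$

Sum over the $n_i$ vectors and multiply by $u_i/N_i$:

$$
Ek_i=\frac{u_i}{N_i}E\big[(n_i-k_i)t_i-u_i\operatorname{tr}(GA_iGV_i)\big]=u_i(1-y_i)\,Et_i+O(\varepsilon).
$$

The last equality uses (14), and (16) for the covariance of $k_i$ and $t_i$. Hence $E\operatorname{tr}G=\tau+O(\varepsilon)$. With (16), this yields

$$
E(\operatorname{tr}G-\tau)^2=O(\varepsilon).\tag{17}
$$

*Step 4: the remainder.* Write $R=R_1+R_2$, where $R_1=D'GD-\operatorname{tr}G$ and $R_2=\operatorname{tr}G-\tau$. For a fixed symmetric matrix $K$, the assumption $|\theta|^2=O(\sqrt d)$ gives

$$
E(D'KD-\operatorname{tr}K)^2=2\operatorname{tr}K^2+4|K\theta|^2+(\theta'K\theta)^2=O(d)\,\|K\|^2.\tag{18}
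$$

Since $D$ is independent of $(V_1,V_2)$, we may apply (18) conditionally. Taking $K=V^{-1}-I$ gives $R_1(\mathbf 1)=T_0-d+o_P(\sqrt d)$. By (17), $R_2(\mathbf 1)=o_P(1)$. This proves the first claim of (c).

Let $\|\cdot\|_{H^m}$ be the $L^2$ Sobolev norm of order $m$ on $\mathcal U$. Taking $K=\partial^\nu G$ in (18), and using (14) and (15), we get $E\|R_1\|_{H^3}^2=O(d)$.

For $R_2$, (17) gives $E\|R_2\|_{H^0}^2=O(\varepsilon)$, while (15) and part (a) give $E\|R_2\|_{H^6}^2=O(d^2)$. On a square, the interpolation and embedding theorems [1, Chapters 4 and 5] give a constant $c$ such that

$$
\|f\|_{H^3}^2\le c\,\|f\|_{H^0}\|f\|_{H^6},\qquad\sup_{\mathcal U}|\nabla f|\le c\,\|f\|_{H^3}.
$$

The first inequality and Cauchy–Schwarz yield $E\|R_2\|_{H^3}^2=O(d)$. The second then yields $E\sup_{\mathcal U}|\nabla R|^2=O(d)$, which completes part (c). □
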